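\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,bm,enumitem,tikz-cd,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\Bbo}{\mathbf{B}^\circ}
\newcommand{\gfr}{\mathfrak{g}}
\newcommand{\hfr}{\mathfrak{h}}
\newcommand{\tfr}{\mathfrak{t}}
\newcommand{\lfr}{\mathfrak{l}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\mh}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cu}{\Sigma}
\newcommand{\tcu}{\widetilde{\Sigma}}
\newcommand{\bc}{\bm{\chi}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
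\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Folding of Hitchin systems by reduction of structure group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beck, Donagi and Wendland showed that, away from singular fibers, the Hitchin
system of a folded adjoint group is the fixed point locus of a graph
automorphism in a Hitchin system of type $\mathrm{ADE}$. We give a short proof
which needs no description of the Hitchin fibers as abelian varieties. A
computation in $\mathfrak{sl}_2$ shows that each of the fixed Higgs bundles in
question has exactly one reduction to the folded group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Identifying the nodes in each orbit of a cyclic group $\Cc=\langle a\rangle$ of
graph automorphisms folds an $\mathrm{ADE}$-Dynkin diagram $\Delta_h$ to a Dynkin
diagram $\Delta$. One requires that no node be adjacent to its image. Apart from
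$\Cc=\{\id\}$, this leaves
\[
\mathrm A_{2n-1}\rightsquigarrow\mathrm C_n,\qquad
\mathrm D_{n+1}\rightsquigarrow\mathrm B_n,\qquad
\mathrm E_6\rightsquigarrow\mathrm F_4,\qquad
\mathrm D_4\rightsquigarrow\mathrm G_2 .
\]
The corresponding simple complex Lie groups of adjoint type satisfy $G=G_h^\Cc$.

The same relation holds for Hitchin systems. Let $\cu$ be a compact connected
Riemann surface of genus at least $2$. For $H\in\{G,G_h\}$, the Hitchin map sends
the neutral component $\mh(\cu,H)$ of the moduli space of semistable $H$-Higgs
bundles to the Hitchin base $\Bb(\cu,H)$. The group $\Cc$ acts on
$\mh(\cu,G_h)$, and $\Bb(\cu,G)=\Bb(\cu,G_h)^\Cc$. Let $\Bbo\subset\Bb(\cu,G)$ be
the dense Zariski-open set of sections transversal to the discriminant of $G$.
The aim of this article is a simpler proof of the folding theorem of Beck, Donagi
and Wendland \cite[Theorems A and 3.4.6]{BDW}.

\begin{thmA}[Theorem \ref{thm:main}]
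The Hitchin fibers of $G$ and of $G_h$ over every $b\in\Bbo$ are smooth, and
extension of the structure group is an isomorphism
\[
\mh(\cu,G)_{|\Bbo}\cong\mh(\cu,G_h)^\Cc_{|\Bbo}
\]
of smooth algebraic integrable systems over $\Bbo$.
\end{thmA}

The idea is as follows. A fixed point $(E,\varphi)$ comes with an automorphism
$\theta$ of the Lie algebra bundle $\ad E$ which fixes $\varphi$ and lies in the
outer class of $a$. If $\theta$ is fiberwise \emph{conjugate} to $a$, then the
frames in which $\theta=a$ reduce $(E,\varphi)$ to $G$. The obstruction is one
scalar for each orbit of simple roots. This scalar is an eigenvalue of a power of
$\theta$, so it is constant and can be computed at a branch point of the cameral
curve. There it is an eigenvalue of an automorphism of $\mathfrak{sl}_2$ fixing a
non-zero nilpotent element, and hence equals $1$.

\subsection{Relation to other works}

The proof in \cite{BDW} constructs the map by means of the Hitchin--Kobayashi
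correspondence and shows injectivity by studying the normalizer of $G$ in $G_h$.
For surjectivity it compares the cameral curves of the two groups, describes the
fibers by abelianization \cite{DG,DP}, and identifies their lattices using a
result on integral cohomology from \cite{Beck}. The symplectic forms are then
compared by writing both systems as quotients of $T^*\Bbo$. None of these steps
is needed here. Moreover, lattices detect only the identity component of the
fixed locus in an abelian variety, whereas our argument treats every fixed point.
The result on crepant resolutions, \cite[Theorem B]{BDW}, is independent of
Theorem A and is not considered here.

The passage from fixed points to reductions of the structure group is due to
Garc\'ia-Prada and Ramanan \cite[\S3 and Theorem 6.3]{GPR}; see also \cite{BBG}.
They reduce a stable and simple fixed point to the fixed group of \emph{some}
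lift of the outer automorphism. We reprove the part we need. What we add is
Proposition \ref{p:rigid}, which shows that over $\Bbo$ only the lift defining
$G$ occurs. It is a twisted analogue of the condition along reflection
hyperplanes in the description of regular centralizers in \cite{DG}.

Reduction to $\mathfrak{sl}_2$ at a branch point is a standard device, see for
example \cite{DG} and \cite[\S2.3]{Beck2}. Lemma \ref{l:cameral} and the case
$H=G$ of Section \ref{ss:fibers} are well known \cite{Faltings,DP,Ngo}, as is
all of Section \ref{s:lie} (\cite[\S10.3]{Springer}, \cite[\S8.8]{Slo}).

\subsection{Structure}
Section \ref{s:lie} collects the Lie theory. In Section \ref{s:hitchin} we recall
Hitchin systems and cameral curves, study a single Higgs bundle over $\Bbo$, and
deduce Theorem A. The case $\mathrm A_3\rightsquigarrow\mathrm C_2$ serves as a
running example.

\subsection{Notation}
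\begin{itemize}
\item $\gfr,\tfr,R,W,\chi$: Lie algebra, Cartan subalgebra, roots, Weyl group
and adjoint quotient $\gfr\to\tfr/W$ of $G$. For $G_h$ we add the subscript $h$.
\item $H$: either $G$ or $G_h$, with corresponding data
$\hfr,\tfr_H,R_H,W_H,\chi_H$ and maximal torus $T_H$. We view $H$ as the identity
component of $\Aut(\hfr)$.
\item $\sfr_\alpha\cong\mathfrak{sl}_2$: the subalgebra generated by the root
spaces $\hfr_{\pm\alpha}$, for $\alpha\in R_H$.
\item $K$: the canonical bundle of $\cu$. By GAGA, we do not distinguish
holomorphic and algebraic bundles on $\cu$.
\end{itemize}

\section{Folding in Lie theory}\label{s:lie}

\subsection{Folding of simple complex Lie algebras}

Choose Chevalley generators $X_{\pm\alpha}$, $\alpha\in\Delta_h$, of $\gfr_h$,
and let $a$ act by $a(X_{\pm\alpha})=X_{\pm a\alpha}$. We start from the
classical construction of the non-simply-laced Lie algebras \cite[\S7.9]{Kac}.
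The algebra $\gfr=\gfr_h^\Cc$ is simple of type $\Delta$, with Cartan subalgebra
$\tfr=\tfr_h^\Cc$. Its Chevalley generators and simple coroots are the sums over
$\Cc$-orbits of those of $\gfr_h$, and its roots are the restrictions of those of
$\gfr_h$. Thus, for either choice of $H$,
\begin{equation}\label{eq:restrict}
R=\{\alpha_{|\tfr}\mid\alpha\in R_H\}.
\end{equation}

\begin{ex}\label{ex:roots}
For $\gfr_h=\mathfrak{sl}_4$ we get $\gfr\cong\mathfrak{sp}_4$ and
$\tfr=\{\mathrm{diag}(u,v,-v,-u)\}$. The simple roots $\alpha_1,\alpha_3$ are
exchanged by $a$ and restrict to $u-v$, while $\alpha_2$ is fixed and restricts
to $2v$.
\end{ex}

\subsection{Folding of groups and adjoint quotients}

Recall that two elements of $\hfr$ have the same image under $\chi_H$ exactly
when their semisimple parts are conjugate. The stabilizer of $t\in\tfr_H$ in
$W_H$ is generated by the reflections in the roots vanishing at $t$. If there are
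no such roots, the stabilizer of $t$ in $H$ is $T_H$. We also use two theorems of
Kostant \cite{Kostant}.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} For a principal $\mathfrak{sl}_2$-triple $(X_+,X_0,X_-)$, the
map $\chi_H$ restricts to an isomorphism from $X_++\ker\ad X_-$ to $\tfr_H/W_H$.
\item\label{K2} If $\xi\in\hfr$ is regular, i.e.\ $\dim\ker\ad\xi=\dim\tfr_H$,
then the differential of $\chi_H$ at $\xi$ is surjective with kernel
$[\xi,\hfr]$.
\end{enumerate}

\begin{lem}\label{l:lie}\hfill
\begin{enumerate}[label=\roman*)]
\item $G_h^\Cc$ is the adjoint group $G$ of $\gfr$.
\item The map $\pi_1(G)\to\pi_1(G_h)$ is injective.
\item The inclusion $\gfr\subset\gfr_h$ induces a $\C^*$-equivariant isomorphism
$\tfr/W\cong(\tfr_h/W_h)^\Cc$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $\Cc\neq\{\id\}$. Let $X_+=\sum_{\alpha\in\Delta_h}X_\alpha$, and
define $X_0\in\tfr_h$ by $\alpha(X_0)=2$ for all $\alpha\in\Delta_h$. These
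extend uniquely to an $\mathfrak{sl}_2$-triple. It is fixed by $\Cc$ and is
principal in both $\gfr_h$ and $\gfr$.

i) An element of $G_h$ acting trivially on $\gfr$ fixes $X_0$, so it lies in
$T_h$. It also fixes $X_+$, so it is trivial. Hence $G_h^\Cc$, whose Lie algebra
is $\gfr$, embeds into $\Aut(\gfr)$. The latter is the connected group $G$, since
$\Delta$ has no symmetries.

ii) Each fundamental group is the cocharacter lattice modulo the coroot lattice.
A cocharacter of $G$ is $\Cc$-invariant. If it lies in the coroot lattice of
$G_h$, it is therefore an integral combination of orbit sums of simple coroots,
and so lies in the coroot lattice of $G$.

iii) The slice in \ref{K1} for $\gfr$ is the $\Cc$-fixed part of the slice for
$\gfr_h$, and $\chi_h$ is $\Cc$-equivariant. The map is $\C^*$-equivariant
because the inclusion is linear.
\end{proof}

\section{Folding of Hitchin systems}\label{s:hitchin}

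\subsection{Hitchin systems}

An $H$-Higgs bundle $(E,\varphi)$ is a principal $H$-bundle $E$ on $\cu$ with a
section $\varphi$ of $\E\otimes K$, where $\E=\ad E$. We regard the points of
$E_x$ as Lie algebra isomorphisms $e\colon\hfr\to\E_x$ and call them
\emph{frames}. A \emph{reduction} of $(E,\varphi)$ to a subgroup is a reduction
$F\subset E$ such that $\varphi$ is a section of $\ad F\otimes K$.

The space $\mh(\cu,H)$ is the coarse moduli space of topologically trivial
semistable $H$-Higgs bundles \cite{Simpson,GO}. Applying $\chi_H$ to $\varphi$
gives the Hitchin map
\[
\bc_H\colon\mh(\cu,H)\longrightarrow\Bb(\cu,H)
=H^0(\cu,K\times_{\C^*}\tfr_H/W_H)\cong\bigoplus_jH^0(\cu,K^{d_j}),
\]
where the $d_j$ are the degrees of the basic invariants. On the smooth locus this
is an algebraic integrable system \cite{Hitchin,Faltings}. We use two general
facts about the moduli space.
\begin{enumerate}[label=(M\arabic*)]
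\item\label{M1} Stability is a condition on the reductions of $(E,\varphi)$ to
proper parabolic subgroups, and holds if there are none. A stable Higgs bundle is
determined up to isomorphism by its point in $\mh(\cu,H)$ \cite[\S3.1]{GO}.
\item\label{M2} A stable Higgs bundle without non-trivial automorphisms is a
smooth point of $\mh(\cu,H)$. The tangent space is $\mathbb H^1(\D_E)$ for the
complex $\D_E=[\ad\varphi\colon\E\to\E\otimes K]$. The symplectic form is the
Serre duality pairing defined by an invariant bilinear form on $\hfr$
(\cite{BR}, \cite[\S3.4]{GO}).
\end{enumerate}
We take the Killing form on $\gfr_h$ and its restriction on $\gfr$. Other choices
multiply the symplectic forms by constants, which can be absorbed by rescaling
Higgs fields.

By Lemma \ref{l:lie} iii), we identify $\Bb(\cu,G)$ with $\Bb(\cu,G_h)^\Cc$.

\subsection{Cameral curves}

The cameral curve $p\colon\tcu\to\cu$ of $b\in\Bb(\cu,G)$ is the pullback of
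$K\otimes\tfr\to K\times_{\C^*}\tfr/W$ along $b$. It carries a tautological
section $t$ of $p^*K\otimes\tfr$, and $W$ acts transitively on the fibers of $p$.
We never use the cameral curve of $G_h$.

The discriminant in $\tfr/W$ is the image of the reflection hyperplanes. Its
smooth points are the images of the points lying on just one hyperplane
$\ker\beta$, $\beta\in R$. Near such a point, $\tfr\to\tfr/W$ has the form
$(\beta,u)\mapsto(\beta^2,u)$. Let $b$ lie in the dense open set $\Bbo$ of
sections transversal to the discriminant \cite[\S3.1]{Beck2}. This means that at
each zero of $\beta(t)$, no root of $\gfr$ other than $\pm\beta$ vanishes on $t$
and, after trivializing $K$,
\begin{equation}\label{eq:coords}
w=\beta(t)\quad\text{and}\quad z=w^2\quad
\text{are local coordinates on $\tcu$ and $\cu$, respectively.}
\end{equation}
In particular, $\tcu$ is smooth. Let $\tcu^\circ$ be the complement of the
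finitely many zeros of the sections $\beta(t)$.

\begin{lem}\label{l:cameral}
For $b\in\Bbo$, every $\beta(t)$ has a zero, and $\tcu^\circ$ is connected.
\end{lem}

\begin{proof}
Since $\deg K>0$, the section $\beta(t)$ of $p^*K$ has a zero on each connected
component of $\tcu$. The reflection $s_\beta$ fixes this point and hence
preserves the component. So $W$ preserves each component, and $\tcu$ is
connected. As $\tcu$ is smooth, $\tcu^\circ$ is connected too.
\end{proof}

\subsection{Generic Hitchin fibers}\label{ss:fibers}

Throughout this subsection, $b\in\Bbo$ and $(E,\varphi)$ is any $H$-Higgs bundle
with $\chi_H(\varphi)=b$.

For $y\in\tcu^\circ$, the element $t(y)$ is regular semisimple in $\hfr$ by
\eqref{eq:restrict}. Hence the frames $e\in E_{p(y)}$ with
$e(t(y))=\varphi(p(y))$ form a $T_H$-torsor. We call them \emph{adapted}. Locally
they can be chosen holomorphically in $y$, because $H/T_H\times\tfr_H^{reg}$ is
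an unramified covering of the set of regular semisimple elements. Thus
\[
L_\alpha(y):=e(\hfr_\alpha)\subset\E_{p(y)},\qquad\alpha\in R_H,
\]
defines a line subbundle of $p^*\E$ over $\tcu^\circ$. The rest of the proof
rests on the behavior of these lines near a ramification point.

\begin{lem}\label{l:local}
Let $\alpha\in R_H$ and $\beta=\alpha_{|\tfr}$, and use the coordinates
\eqref{eq:coords} at a zero of $\beta(t)$. In a suitable trivialization of $E$
near $z=0$ the following hold.
\begin{enumerate}[label=\roman*)]
\item On $\sfr_\alpha$, the operator $\ad\varphi(z)$ agrees with
$\ad\varphi_\alpha(z)$ for some holomorphic $\varphi_\alpha(z)\in\sfr_\alpha$, and
$\varphi_\alpha(0)$ is non-zero and nilpotent.
\item For $w\neq0$, the lines $L_{\pm\alpha}(w)$ generate $\sfr_\alpha$, and
$L_\alpha(w)=L_{-\alpha}(-w)$.
\item The element $\varphi(0)$ is regular.
\end{enumerate}
\end{lem}

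\begin{proof}
Put $O=\{\gamma\in R_H\mid\gamma_{|\tfr}=\beta\}$. By \eqref{eq:restrict}, the
roots of $\hfr$ vanishing at $t(0)$ are those in $\pm O$. For
$\gamma,\gamma'\in O$, the elements $\gamma\pm\gamma'$ restrict to $2\beta$ and
$0$, so they are not roots. The centralizer of $t(0)$ in $\hfr$ is therefore a
direct sum of Lie algebras
\[
\lfr=\mathfrak z\oplus\bigoplus_{\gamma\in O}\sfr_\gamma,
\]
with center $\mathfrak z$. The $\sfr_\gamma$-component of $t(w)$ is
$\mathrm{diag}(w/2,-w/2)$.

Trivialize $E$ so that the semisimple part of $\varphi(0)$ is $t(0)$. Then
$\varphi(0)\in\lfr$, and $\ad\varphi(0)$ is invertible on $\hfr/\lfr$. So the
action map $H\times\lfr\to\hfr$ is a submersion at $(1,\varphi(0))$, and we can
change the trivialization, keeping $\varphi(0)$, to make $\varphi(z)$ lie in
$\lfr$. Let $\varphi_\gamma(z)$ be its $\sfr_\gamma$-component.

The Weyl group $W_0$ of $\lfr$ is the stabilizer of $t(0)$ in $W_H$, so
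$\tfr_H/W_0\to\tfr_H/W_H$ is injective near the class of $t(0)$. Hence, for small
$w$, the elements $\varphi(w^2)$ and $t(w)$ have the same image in the adjoint
quotient of $\lfr$. That is, their $\mathfrak z$-components agree and
\begin{equation}\label{eq:det}
\det\varphi_\gamma(z)=-z/4\qquad\text{for all }\gamma\in O.
\end{equation}
Thus $\varphi_\gamma(0)$ is nilpotent. It is non-zero, for otherwise the
determinant would vanish to second order. This proves i). It also proves iii),
since the centralizer of $\varphi(0)$ is
$\mathfrak z\oplus\bigoplus_\gamma\C\varphi_\gamma(0)$.

For $w\neq0$, equation \eqref{eq:det} shows that $\varphi_\gamma(w^2)$ is
conjugate to $\mathrm{diag}(w/2,-w/2)$ within $\sfr_\gamma$. So there is an
adapted frame preserving every $\sfr_\gamma$. Consequently $L_{\pm\alpha}(w)$ is
the $\pm w$-eigenspace of $\ad\varphi_\alpha(w^2)$ in $\sfr_\alpha$, which gives
ii).
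\end{proof}

\begin{dfn}
Let $c\in\Cc$, where $c=\id$ if $H=G$. A \emph{symmetry of type $c$} of
$(E,\varphi)$ is an automorphism $\theta$ of the Lie algebra bundle $\E$ such
that $\theta(\varphi)=\varphi$ and $e^{-1}\theta e\in Hc$ for all frames $e$.
\end{dfn}

Since $H$ is adjoint, the symmetries of type $\id$ are the automorphisms of
$(E,\varphi)$.

\begin{prop}\label{p:rigid}
If $\theta$ is a symmetry of type $c$, then $e^{-1}\theta e$ is $H$-conjugate to
$c$ for every frame $e$. In particular, $(E,\varphi)$ has no non-trivial
automorphisms.
\end{prop}

\begin{proof}
Let $e$ be an adapted frame at $y\in\tcu^\circ$. Both $e^{-1}\theta e$ and $c$
fix $t(y)$, so $e^{-1}\theta e\in T_Hc$. Hence $\theta L_\alpha=L_{c\alpha}$.

Let $\alpha$ be a simple root and $m$ the length of its $c$-orbit. Then
$\theta^m$ acts on $L_\alpha$ by a function $\lambda$ on $\tcu^\circ$. We claim
that $\lambda=1$. The characteristic polynomial of $\theta^m$ is constant because
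$\cu$ is compact, so $\lambda$ is constant because $\tcu^\circ$ is connected. Now
apply Lemma \ref{l:local} at a zero of $\alpha(t)$. By ii), $\theta^m$ preserves
$\sfr_\alpha$ and has the eigenvalue $\lambda$ on it for $z\neq0$. By continuity
the same holds at $z=0$. Since $\theta^m$ commutes with $\ad\varphi$, it fixes
$\varphi_\alpha(0)$ by i). An automorphism of $\mathfrak{sl}_2$ fixing a non-zero
nilpotent element is unipotent, so $\lambda=1$.

By the claim, at any $y\in\tcu^\circ$ we can choose non-zero vectors
$v_\alpha\in L_\alpha(y)$, for $\alpha$ simple, with
$\theta v_\alpha=v_{c\alpha}$. The simple roots are coordinates on $T_H$, so some
adapted frame $e$ sends each Chevalley generator $X_\alpha$ of $\hfr$ to
$v_\alpha$. Then $e^{-1}\theta e\in T_Hc$ agrees with $c$ on these generators,
and hence equals $c$.

This proves the assertion over a dense subset of $\cu$. It extends to all of
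$\cu$, because the $H$-conjugacy class of a semisimple element of $\Aut(\hfr)$,
such as $c$, is closed \cite[Theorem 9.2]{Borel}.
\end{proof}

\begin{ex}
In Example \ref{ex:roots}, the invariants are $b_2=-u^2-v^2$ and $b_4=u^2v^2$,
and $b\in\Bbo$ means that $b_4(b_2^2-4b_4)$ has simple zeros. An $SO_4$-Higgs
bundle defines a $PSL_4$-Higgs bundle with a symmetry of type $a$, namely minus
the transpose. This symmetry acts by $-1$ on the root space of $\alpha_2$ and is
not conjugate to $a$. Accordingly $b\notin\Bbo$: here $b_4$ is the square of the
Pfaffian.
\end{ex}

\begin{prop}\label{p:smooth}
The Higgs bundle $(E,\varphi)$ is stable. Moreover, $\mh(\cu,H)$ is smooth and
$\bc_H$ is a submersion at every point over $b$.
\end{prop}

\begin{proof}
Let $F$ be a reduction of $(E,\varphi)$ to a parabolic subgroup. In an adapted
frame at $y$, the fiber of $\ad F$ is a parabolic subalgebra containing $t(y)$,
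and hence $\tfr_H$. Its set of roots is
$\Psi=\{\alpha\mid L_\alpha(y)\subset\ad F\}$, and $\Psi\cup-\Psi=R_H$. The
conditions defining $\Psi$ are closed in $y$ and its cardinality is constant. So
$\Psi$ is independent of $y$ by Lemma \ref{l:cameral}. Now Lemma \ref{l:local}
ii) gives $\Psi=-\Psi$, so the parabolic subgroup is $H$. Stability and
smoothness follow from \ref{M1}, \ref{M2} and Proposition \ref{p:rigid}.

By Lemma \ref{l:local} iii), $\varphi$ is everywhere regular. So by \ref{K2},
$d\chi_H$ identifies the cokernel of $\ad\varphi$ with $\bigoplus_jK^{d_j}$. A
first-order deformation with local Higgs fields $\varphi+\epsilon\psi_i$ changes
$b$ by $\epsilon\,d\chi_H(\psi_i)$. Hence $d\bc_H$ is the first map in the exact
hypercohomology sequence
\[
\mathbb H^1(\D_E)\longrightarrow H^0(\cu,\operatorname{coker}\ad\varphi)
\longrightarrow H^2(\cu,\ker\ad\varphi).
\]
The last group vanishes because $\cu$ is a curve.
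\end{proof}

\subsection{Folding of Hitchin systems}

The automorphism $a$ acts on $G_h$-Higgs bundles by extension of the structure
group along $g\mapsto aga^{-1}$. In terms of frames, this keeps $\E$ and
$\varphi$ and replaces $E$ by $\{ea^{-1}\mid e\in E\}$. An isomorphism
$a\cdot(E,\varphi)\to(E,\varphi)$ is therefore the same as a symmetry of type
$a$.

\begin{thm}\label{thm:main}
For every $b\in\Bbo$, the fibers of $\bc_G$ and $\bc_{G_h}$ over $b$ are smooth.
Extension of the structure group defines an isomorphism
\[
\begin{tikzcd}
\mh(\cu,G)_{|\Bbo}\ar[rr,"\iota"]\ar[dr,"\bc_G"'] &&
\mh(\cu,G_h)^\Cc_{|\Bbo}\ar[dl,"\bc_{G_h}"]\\
&\Bbo
\end{tikzcd}
\]
of smooth algebraic integrable systems.
\end{thm}

\begin{proof}
By Proposition \ref{p:smooth}, the fibers are smooth and all Higgs bundles
involved are stable. Extension of the structure group works in families, so it
defines a morphism $\iota$ over $\Bbo$. Its image is fixed because $a$ acts
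trivially on $G$.

\underline{Surjectivity:}
Let $(E,\varphi)$ represent a fixed point over $\Bbo$. By \ref{M1} it has a
symmetry $\theta$ of type $a$. By Proposition \ref{p:rigid}, the equivariant
holomorphic map $e\mapsto e^{-1}\theta e$ takes values in the conjugacy class of
$a$. The centralizer of $a$ in $G_h$ is $G$ by Lemma \ref{l:lie} i), so
\begin{equation}\label{eq:F}
F=\{e\in E\mid e^{-1}\theta e=a\}
\end{equation}
is a principal $G$-bundle. We have $\ad F=\E^\theta$, so $F$ is a reduction of
$(E,\varphi)$. Bundles on $\cu$ with connected structure group are classified
topologically by the fundamental group of that group. Hence $F$ is topologically
trivial by Lemma \ref{l:lie} ii).

\underline{Injectivity:}
By \ref{M1}, it suffices to show that $(E,\varphi)$ has only one reduction to
$G$. Any such reduction $F$ defines a symmetry $\theta=eae^{-1}$, $e\in F$, of
type $a$, and is recovered from it by \eqref{eq:F}. Two symmetries of type $a$
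differ by an automorphism, so they agree by Proposition \ref{p:rigid}.

\underline{Tangent spaces:}
The target of $\iota$ is open in the fixed locus, since $\Bbo$ is open in
$\Bb(\cu,G_h)^\Cc$. It lies in the smooth locus of $\mh(\cu,G_h)$. As $\Cc$ is
finite, it is smooth with tangent spaces $\mathbb H^1(\D_E)^\Cc$. Here $a$ acts
through $\theta$, by the description preceding the theorem. The complex $\D_F$ is
the $\theta$-invariant direct summand of $\D_E$, so
\[
d\iota\colon\mathbb H^1(\D_F)\longrightarrow\mathbb H^1(\D_E)^\Cc
\]
is bijective. Thus $\iota$ is a bijective \'etale morphism of complex varieties,
hence an isomorphism. The bilinear form on $\E$ restricts to the one on $\ad F$,
so $\iota$ preserves the symplectic forms by \ref{M2}. It therefore identifies
the fixed locus, with its symplectic form and its map to $\Bbo$, with the
$G$-Hitchin system over $\Bbo$.
\end{proof}

\begin{rem}
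Topological triviality entered only in matching the neutral components. The same
proof gives Theorem \ref{thm:main} for the full moduli spaces, comprising all
topological types.
\end{rem}

\end{document}
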